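# How Fast Is Coded Distributed Computing on a Given Number of Servers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Li, Maddah-Ali and Avestimehr found the minimum execution time of a MapReduce-type job with $Q$ output functions when servers are unlimited. With a limited number $K$ of servers, the optimum has been known only among designs in which all reducing servers receive equally many functions. We remove this restriction for every $K\ge Q$. We determine the exact computation–communication tradeoff, and hence the minimum sequential and parallel execution times, for all cost parameters. Equal assignments are not always optimal: some costs require a server to reduce two functions exactly when $2K\le 3Q-3$, and three are never required. For arbitrary $K$ and $Q$, we also prove that no Reduce assignment has communication load below $1/t-1/K$ at peak computation load $t/K$. The converses rest on a spectral bound for unequal demands and on an inequality that charges different senders at different rates. For $K<Q$ we obtain bounds on the execution time, but not its exact value.

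## I. Introduction

Mapping each file of a MapReduce-type job on several servers lengthens the Map phase, but it lets the Shuffle phase use coded multicasts [2]. Yu, Li, Maddah-Ali and Avestimehr [1] balanced these effects for a job with $Q$ output functions and an unlimited supply of servers. In their design, $Q$ *solvers* reduce one function each, while additional *helpers* only map and transmit. They found the minimum execution time and the least number of servers that attains it, which is at least $Q$ and usually larger. For a smaller cluster, their theorems say only that this time is out of reach. We study the remaining question:

- *What is the minimum execution time on $K$ servers, over all Map placements, Reduce assignments and shuffling schemes?*

The Reduce assignment is the main difficulty. With unlimited servers, a server holding two functions can be replaced by two copies of itself. On a fixed cluster it cannot, and giving one solver a second function frees another to act as a helper. A converse must therefore cover unequal demands.

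We answer the question for every $K\ge Q$. Giving some solvers two functions lowers the communication load in an explicit range of parameters, where files are mapped fewer than twice on average. Outside that range, no assignment improves on one function per solver. For all $K$, including $K<Q$, we show that no unequal assignment improves the corner points of the tradeoff in [2].

**Related Work.** The converse of Li et al. [2] assumes that all servers reduce equally many functions. Chen and Wu [4] added one master node that reduces nothing. The closest result is due to Cao, Yi, Chen and Wu [3]. They found the optimal sequential time on a limited number of servers among *weakly symmetric* assignments, in which all solvers have the same number of functions. They also treat a storage budget and repeated Reduce tasks, which we do not. Our curve $L_1$ below is the load of their hybrid scheme with $Q$ solvers. The new parts are the converse over all assignments and the scheme that beats $L_1$.

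Unequal assignments were studied for heterogeneous servers in [5], [6], with guarantees up to constant factors. Our multicasts follow [7], [8]. Batch sizes proportional to products of demands come from shared-cache networks [9], and unequal splitting among senders appears in [10]. Our converses build on the key lemma of [1], studied further in [11], and on averaging over orderings of the receivers [10], [12], [13]. One step is in the spirit of Shearer's inequality [14].

Section II gives the model and Section III the results. Section IV presents the schemes, Section V the converses, and Section VI concludes. The key lemmas are proved in the appendices.

## II. Problem Formulation

We use the model of [1]. There are $N$ files, $Q\ge2$ output functions and $K$ servers, some of which may stay idle. Function $i$ requires one $T$-bit intermediate value $v_{i,n}$ from each file $n$.

**Map Phase.** Server $k$ maps a set $\mathcal M_k$ of files and obtains all $Q$ values of each. Every file is mapped at least once.

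**Shuffle Phase.** Server $k$ broadcasts a message $X_k$ that is a function of its own values.

**Reduce Phase.** Every function is assigned to exactly one server. Server $k$ receives $n_k$ functions and must decode all their intermediate values, whatever these values are. It is a *solver* if $n_k\ge1$ and a *helper* if $n_k=0$. We write $n(\mathcal A)=\sum_{k\in\mathcal A}n_k$.

**Definition 1 (Loads).** The *peak computation load* is $p=\max_k|\mathcal M_k|/N$. The *communication load* $L$ is the number of broadcast bits divided by $QNT$. The *Reduce load* is $q=\max_k n_k$.

For positive constants $c_{\rm m},c_{\rm s},c_{\rm r}$, the two implementations take time
$$T_{\rm sequential}=c_{\rm m}p+c_{\rm s}L+c_{\rm r}q,\qquad T_{\rm parallel}=\max\{c_{\rm m}p,c_{\rm s}L\}+c_{\rm r}q. \tag{1}$$

**Problem 1.** Fix $K$ and $Q$, and allow $N$ to be arbitrarily large. For $1/K\le p\le1$, find the infimum $L^*(p,q)$ of $L$ over all designs with peak computation load at most $p$ and Reduce load at most $q$. Find also the infima $T^*_{\rm sequential}(K)$ and $T^*_{\rm parallel}(K)$ of the times in (1).

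## III. Main Results

For $K\ge Q$ we define two curves. If $(K-Q)p\ge1$, let
$$L_1(p)=\mathrm{Conv}\Big(\frac{Q-r}{Q(r+1)}\Big)\Big|_{r=Qp}, \tag{2}$$
where Conv is linear interpolation between integer values of $r$. Otherwise put $t=\lfloor Kp\rfloor$, which is at most $Q$, and $\alpha=Kp-t$. Then let
$$L_1(p)=\frac{1-p}{t}-\frac{(Q-t)\alpha-(Qp-t)^+}{Q\,t(t+1)}. \tag{3}$$
The pieces agree at their endpoints, so $L_1$ is continuous. For integers $d\ge0$, put
$$\varepsilon_d=\big((Q-d)p-1\big)^+,\qquad \Gamma_d(p)=\varepsilon_0-\varepsilon_d-\frac{2d}{Q}\Big(Kp-1+\frac{\varepsilon_d}{Q-1}\Big). \tag{4}$$
Note that $\Gamma_0=0$. The second curve is
$$L_2(p)=L_1(p)-\frac1{2Q}\max_{0\le d\le Q/2}\Gamma_d(p).$$

**Theorem 1 (Communication Load).** For all $K\ge Q$ and $1/K\le p\le1$,
$$L^*(p,1)=L_1(p),\qquad L^*(p,q)=L_2(p)\quad\text{for every }q\ge2.$$

**Theorem 2 (Execution Time).** For all $K\ge Q$ and all costs,
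$$T^*_{\rm sequential}(K)=\min_{q\in\{1,2\}}\ \min_{1/K\le p\le1}\ \big[c_{\rm m}p+c_{\rm s}L_q(p)+c_{\rm r}q\big],$$
$$T^*_{\rm parallel}(K)=\min_{q\in\{1,2\}}\ \min_{1/K\le p\le1}\ \big[\max\{c_{\rm m}p,\,c_{\rm s}L_q(p)\}+c_{\rm r}q\big].$$
In either implementation, there are costs for which one function per solver is strictly suboptimal if and only if $2K\le3Q-3$.

*Remark 1.* Curve (2) is the unlimited-server tradeoff of [1]. The theorems of [1] identify the eventual value of $T^*(K)$ and the first $K$ at which it is reached. Theorem 2 gives every value from $K=Q$ onward.

*Remark 2.* We have $\Gamma_d\le\varepsilon_0$. Since $\varepsilon_0-\varepsilon_d\le dp$, we also have $\Gamma_d\le d\,(p-2(Kp-1)/Q)$. Therefore
$$\Gamma_d(p)>0\quad\Longrightarrow\quad \frac1Q<p<\frac{2}{2K-Q}. \tag{5}$$
In this range $Kp<2$ and $(K-Q)p<1$, and the saving $L_1-L_2$ is below $1/(2Q)$. Thus unequal assignments gain only a little, and only at low redundancy. Everywhere else, the hybrid scheme of [3] is optimal among all designs.

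The next theorem places no restriction on $K$. Let $q_0=\lceil Q/K\rceil$, the least possible Reduce load.

**Theorem 3 (Any Number of Servers).** For all $K$, $Q$, $t\in\{1,\dots,K\}$ and $q\ge q_0$,
$$\frac1t-\frac1K\ \le\ L^*\Big(\frac tK,q\Big)\ \le\ \frac{Kq_0}{Q}\Big(\frac1t-\frac1K\Big).$$
The lower bound is attained if $K\mid Q$ or $t\le q_0$.

For either implementation, let $\widehat T$ be the minimum over $t$ of (1) at $(p,L,q)=(t/K,\,1/t-1/K,\,q_0)$. Then
$$\widehat T-\frac{c_{\rm m}}{K}\le T^*(K)\le\frac{Kq_0}{Q}\,\widehat T,$$
and $T^*(K)\le\widehat T$ whenever $Q\ge K(K-2)$.

*Remark 3.* The lower bound was proved in [2] for the uniform assignment. If only the *average* computation load is bounded, unequal assignments can beat it [5], [6]. Theorem 3 shows that under a bound on the peak load they cannot.

## IV. Achievability Schemes

We take $p$ rational and $N$ suitably divisible. Irrational $p$ follows by continuity. Let $S$ be the set of servers that map a uniformly random file, and put
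$$x=|S|,\qquad s=n(S),\qquad u=Q-s.$$
So $u$ values of that file must be delivered.

### A. Illustrative Example

Take $K=Q=3$ and $N=6$. Server 1 reduces functions 1 and 2, server 2 reduces function 3, and server 3 is a helper.

**Map Phase Design.** Let $\mathcal M_1=\{1,2,4\}$, $\mathcal M_2=\{3,5,6\}$ and $\mathcal M_3=\{1,2,3\}$. Then $p=1/2$.

**Shuffle Phase Design.** The helper sends $v_{1,3}\oplus v_{3,1}$ and $v_{2,3}\oplus v_{3,2}$. Server 1 sends $v_{3,4}$, and server 2 sends $v_{1,5},v_{2,5},v_{1,6},v_{2,6}$. The load is $7/18=L_2(1/2)$, whereas $L_1(1/2)=5/12$.

With $c_{\rm m}=54$ and $c_{\rm s}=36$, the sequential time is $41+2c_{\rm r}$. The two weakly symmetric assignments, $(1,1,1)$ and $(3,0,0)$, need $42+c_{\rm r}$ and $42+3c_{\rm r}$. Both are suboptimal when $c_{\rm r}<1$.

### B. General Description for $K\ge Q$

We build designs from *blocks*. A block has an *owner* $o$ and an order $j\ge0$. For each $j$-set $\mathcal A$ of solvers other than $o$, a batch of $\lambda\prod_{i\in\mathcal A}n_i$ files is mapped on $\mathcal A\cup\{o\}$, where $\lambda$ sets the size of the block.

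Let $\mathcal B$ be a $(j+1)$-set of solvers other than $o$. Each $k\in\mathcal B$ needs exactly $\lambda\prod_{i\in\mathcal B}n_i$ values from the batch indexed by $\mathcal B\setminus\{k\}$. The owner and the other members of $\mathcal B$ know these values, so one XOR from the owner serves all of $\mathcal B$. Any design made of blocks therefore has
$$QL=\mathbb E[u/x].$$

**1) One function per solver.** A file has type $(j,h)$ if it is mapped on $j$ solvers and $h\in\{0,1\}$ helpers. We realize type $(j,1)$ by equal blocks owned by the helpers, and type $(j,0)$ by equal blocks owned by the solvers.

If $(K-Q)p\ge1$, mix types $(\lfloor Qp\rfloor,1)$ and $(\lceil Qp\rceil,1)$ so that $\mathbb Es=Qp$. This gives (2), as in [1]. Otherwise use the following fractions of the files.

| | type $(t,0)$ | type $(t,1)$ | type $(t-1,1)$ | type $(t+1,0)$ |
|---|---|---|---|---|
| $Qp\le t$ | $1-(K-Q)p$ | $\alpha$ | $t-Qp$ | $0$ |
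| $Qp>t$ | $1-\alpha$ | $(K-Q)p$ | $0$ | $Qp-t$ |

Every server maps a fraction $p$. Since $x\in\{t,t+1\}$, we have $t(t+1)/x=2t+1-x$. Take expectations in the identity
$$(2t+1-x)u=(t+1)u-(Q-t)(x-t)+(s-t)(x-t). \tag{6}$$
The last term has mean $(Qp-t)^+$, and (3) follows.

**2) Two functions on some solvers.** Suppose $\Gamma_d(p)>0$ with $d\le Q/2$. By (5), $t=1$ and $\alpha=Kp-1$. Use $d$ *heavy* solvers with two functions, $Q-2d$ *light* solvers with one, and $K-Q+d$ helpers.

The helpers own equal blocks of order 1 containing a total fraction $\alpha-\varepsilon_d=\min\{\alpha,(K-Q+d)p\}$ of the files. The light solvers own equal blocks of order 1 containing a total fraction $\varepsilon_d$. If $\varepsilon_d>0$, then $Q-d>1/p>Q/2$, so light solvers exist.

We check that no server has yet exceeded $p$. This is clear for the helpers. A heavy solver maps a fraction $2y$, where
$$y=\frac1Q\Big(\alpha+\frac{\varepsilon_d}{Q-1}\Big).$$
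Since $0<\Gamma_d\le d(p-2y)$, we have $2y<p$. If $\varepsilon_d=0$, a light solver maps a fraction $y<p$.

If $\varepsilon_d>0$, the helpers are full, and the total spare capacity is $Kp-2\alpha=1-\alpha$. The heavy solvers account for
$$d(p-2y)\le Qp/2-\alpha\le1-\alpha$$
of it. By symmetry, each light solver has nonnegative spare capacity.

Now fill all spare capacity with the remaining fraction $1-\alpha$ of the files, each mapped once. A file mapped twice saves $u/2$ transmissions relative to uncoded delivery. Since $\sum_kn_k^2=Q+2d$, the mean saving is $\frac{Q-1}2-\frac dQ$ in a helper's block. In a light solver's block it is smaller by $\frac12+\frac{d}{Q(Q-1)}$. Hence $QL$ equals
$$\Lambda_d(p):=Q(1-p)-\Big(\frac{Q-1}{2}-\frac dQ\Big)(Kp-1)+\Big(\frac12+\frac{d}{Q(Q-1)}\Big)\varepsilon_d. \tag{7}$$
Whenever $t=1$ in (3), we have $\Lambda_d=QL_1-\Gamma_d/2$. So $L_2$ is achievable.

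### C. Schemes for Theorem 3

The case $t=K$ needs no communication. For $t<K$, assign $q_0$ or $q_0-1$ functions to each server, and map $tb$ files on each $t$-set of servers, where $b$ is a positive integer. If $K\mid Q$ or $t\le q_0$, then every $(t+1)$-set $\mathcal G$ satisfies $n(\mathcal G)\ge tn_i$ for all $i\in\mathcal G$.

Server $k\in\mathcal G$ needs $tbn_k$ values from the files mapped on $\mathcal G\setminus\{k\}$. Split these into pieces of sizes $b(n(\mathcal G)-tn_i)$, one for each $i\in\mathcal G\setminus\{k\}$. Server $i$ sends the XOR of the $t$ pieces labeled $i$. Each transmission serves $t$ receivers, so $L=(1-p)/t=1/t-1/K$.

In the other cases, add $Kq_0-Q$ dummy functions and use the same scheme.

## V. Converse

By continuity it suffices to treat rational $p$. We may repeat a design on disjoint sets of files and let servers map extra files. So assume that every server maps exactly a fraction $p$, and that $p<1$.

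Let the intermediate values be independent and uniform, and measure entropy in units of $NT$ bits. With $X$ denoting all messages, $QL\ge\sum_kH(X_k)\ge H(X)$.

### A. Key Lemmas

A *node* is a server, or several servers merged into one. Lemmas 1–3 hold for any set of nodes, with $S,x,s,u$ defined in terms of nodes. Let $I_k=\mathbb 1\{k\in S\}$. Let $Z_k$ be the set of values computed at node $k$, and $W_k$ the set of values of its functions.

The message $X_k$ is a function of $Z_k$, and $W_k$ is a function of $(X,Z_k)$. Hence, for any set $U$ of values,
$$
\begin{aligned}
H(X|U)&\ge H(X_k|U)+H(X|U,Z_k)\\
&=H(X_k|U)+\frac{|W_k\setminus(Z_k\cup U)|}{N}+H(X|U,Z_k,W_k).
\end{aligned}\tag{8}
$$
We call this step *removing* node $k$. For a set $\mathcal C$ of nodes, put $U_{\mathcal C}=\bigcup_{i\notin\mathcal C}(Z_i\cup W_i)$ and $F(\mathcal C)=H(X|U_{\mathcal C})$.

**Lemma 1 ([1, Lemma 1 and Claim 1]).** For every $\mathcal C$,
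$$F(\mathcal C)\ge\mathbb E\big[\mathbb 1\{S\subseteq\mathcal C\}\,n(\mathcal C\setminus S)/x\big].$$
In particular, $QL\ge\mathbb E[u/x]$.

**Lemma 2 (Subset Bound).** For any set $\mathcal A$ of nodes and any positive weights $w_k$,
$$QL\ge\sum_{k\in\mathcal A}n_k\,\mathbb E\Big[\frac{(1-I_k)\,w_k}{w_k+w(S\cap\mathcal A)}\Big], \tag{9}$$
where $w(\cdot)$ denotes a sum of weights. If every node of $\mathcal A$ maps exactly a fraction $p$, then
$$QL\ge\frac{n(\mathcal A)(1-p)}{|\mathcal A|p+1}. \tag{10}$$

**Lemma 3 (Weighted Senders).** Fix a node $k$ and $c\ge1$. Put $u'=u-n_k(1-I_k)$ and $g=x+1-I_k$. Then, with $1/0=\infty$,
$$c\,H(X_k)+\sum_{i\ne k}H(X_i)\ge\mathbb E\Big[u'\min\Big\{\frac cg,\frac1{g-1}\Big\}\Big].$$

**Lemma 4 (Low Redundancy).** A design with $Q-d$ solvers satisfies $QL\ge\Lambda_d(p)$, with $\Lambda_d$ as in (7).

Lemmas 2, 3 and 4 are proved in Appendices A, B and C.

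### B. Converse for Theorem 1

As in [1], merge all helpers into one node $0$, which maps nothing if there are no helpers. Then
$$\mathbb Es=Qp,\qquad \mathbb Ex\le Kp,\qquad s\ge x-1.$$

**Case 1: $(K-Q)p\ge1$.** Apply (9) to the solvers with $w_k=n_k$. Since $n_k/(n_k+s)\ge1/(1+s)$, we get $QL\ge\mathbb E[(Q-s)/(s+1)]$. Jensen's inequality gives $L\ge L_1(p)$, recovering the bound of [1].

In the remaining cases $(K-Q)p<1$. Put $M=t(t+1)$, so that (3) reads
$$MQL_1=(t+1)Q(1-p)-(Q-t)\alpha+(Qp-t)^+. \tag{11}$$

**Case 2: all $n_k\le1$.** Here $x\in\{s,s+1\}$, so $(s-t)(x-t)\ge(s-t)^+$. Also $M/x\ge2t+1-x$ for every positive integer $x$. Lemma 1, (6) and (11) now give $L\ge L_1(p)$.

**Case 3: $t=1$.** If there are $Q-d$ solvers, Lemma 4 gives $L\ge L_1-\Gamma_d/(2Q)$. For $d>Q/2$ we have $\Gamma_d\le\varepsilon_0-(Kp-1)\le0$. So $L\ge L_2(p)$ for every $d$.

**Case 4: $t\ge2$ and some $n_k\ge2$.** Let $k$ maximize $n_k$, and suppose that $L<L_1(p)$. We derive a contradiction in three steps.

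*Step 1: the assignment is not too concentrated.* Formula (3) gives $L_1\le(1-p)/t$. Since $Qp<t+1$, inequality (10) implies that every set $\mathcal A$ of solvers satisfies
$$t\,n(\mathcal A)<Q+(t+1)|\mathcal A|. \tag{12}$$
Next, the equality in (8) and Lemma 1 give
$$\sum_{i\ne k}H(X_i)\ge H(X|Z_k)\ge n_k(1-p)+\mathbb E\Big[(1-I_k)\frac{u-n_k}{x}\Big]. \tag{13}$$
In particular $QL\ge n_k(1-p)$. Hence $Q>tn_k\ge2t$.

*Step 2: combining two bounds.* Let $\beta=2/(t+1)$. Multiply (13) by $\beta$. Multiply Lemma 3, with $c=1/(1-\beta)$, by $1-\beta$. In the sum, every $H(X_i)$ has coefficient one, so
$$QL\ge\mathbb E\big[(1-I_k)\big(\beta n_k+u'\pi_0\big)+I_k\,u'\pi_1\big],$$
where
$$\pi_0=\min\Big\{\frac1x,\ \frac\beta x+\frac1{x+1}\Big\},\qquad \pi_1=\min\Big\{\frac1x,\ \frac{1-\beta}{x-1}\Big\}.$$
With $\xi=t-x$, direct expansion gives
$$M\pi_0-(2t+1-x)=\min\Big\{\frac{\xi(\xi+1)}x,\ \frac{t+\xi}x+\frac{\xi(\xi-1)}{x+1}\Big\},$$
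$$M\pi_1-(2t-x)=\min\Big\{\frac{\xi^2+t}{x},\ \frac{\xi(\xi+1)}{x-1}\Big\},$$
where the last entry is omitted if $x=1$.

Both expressions are at least $2\xi^+/(t-1)$. For $x\le t-1$ this holds entry by entry. For $x\ge t$ it suffices to note that $\pi_0=1/x$ and $\xi(\xi+1)\ge0$. Using $M\beta=2t$ and $n_k\ge2$, we obtain
$$MQL\ge\mathbb E\Big[(2t+1-x)u+2(1-I_k)(x-1)-I_ku+\frac{2\xi^+u'}{t-1}\Big].$$

Substitute (6), and write $I_ku=QI_k-I_ks$. The terms linear in $x$ have coefficient $-(Q-t-2)\le0$, so we may apply $\mathbb Ex\le t+\alpha$. This yields
$$MQL\ge(t+1)Q(1-p)-(Q-t)\alpha+(2\alpha+t-Qp)+\mathbb ER, \tag{14}$$
where
$$R=t-2+(s-t)(x-t)+I_k(s-2x+2)+\frac{2\xi^+u'}{t-1}.$$
Since $\alpha\ge(Qp-t)^+$, we have $2\alpha+t-Qp\ge(Qp-t)^+$. By (11), the contradiction follows once we show that $R\ge0$.

*Step 3: $R\ge0$ for every $S$.* Suppose first that $k\in S$. Then $s\ge x$, $u'=u$, and
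$$R=(s-t-1)(x-t)+(s-x)+\frac{2\xi^+u}{t-1}.$$
This is nonnegative for $x\ge t$. For $x\le t-1$, apply (12) to the solvers in $S$. It gives $u>(t-1)(s-t-1)$, and so $R\ge0$.

Now suppose that $k\notin S$. For $x\ge t$ we have $(s-t)(x-t)\ge0$, because $s\ge x-1$. For $x\le t-1$ it suffices to show that $2u'\ge(t-1)(s-t)$. Apply (12) to the at most $t$ solvers in $S\cup\{k\}$:
$$u'>(t-1)(s+2)-t(t+1)=(t-1)(s-t)-2.$$
By integrality, $u'\ge(t-1)(s-t)-1$. Also $s+n_k\le tn_k<Q$ by the choice of $k$, so $u'\ge1$. Adding these two inequalities proves the claim.

Cases 1 and 2 give $L^*(p,1)\ge L_1(p)$. The four cases together give $L^*(p,q)\ge L_2(p)$ for every $q$. This proves Theorem 1. ∎

### C. Proof of Theorem 2

The two formulas follow from Theorem 1 and (1).

Let $1\le d\le Q/2$. On $p\ge1/Q$, the function $\Gamma_d$ is piecewise linear with a single breakpoint, $p=1/(Q-d)$. By (5), it is positive somewhere if and only if it is positive at that point. Its value there is
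$$\frac{d\,(3Q-2K-2d)}{Q(Q-d)}.$$
So $L_2\ne L_1$ if and only if $2K\le3Q-3$. If $L_2=L_1$, then $q=1$ is optimal for all costs.

Otherwise choose $p_0$ with $L_2(p_0)<L_1(p_0)$. The curve $L_1=L^*(\cdot,1)$ is convex, because designs can be run on disjoint sets of files. For the sequential implementation, let $-c_{\rm m}/c_{\rm s}$ be the slope of a supporting line of $L_1$ at $p_0$. For the parallel implementation, let $c_{\rm m}p_0=c_{\rm s}L_1(p_0)$.

In both cases $p_0$ is optimal for $q=1$. Using $L_2$ at or just below $p_0$ strictly shortens the combined Map and Shuffle time. So $q=2$ is strictly better when $c_{\rm r}$ is small. ∎

### D. Converse for Theorem 3

Here we do not merge helpers. Let $p=t/K<1$, and suppose that $L<(1-p)/t$. By (10), every set $\mathcal A$ of servers satisfies
$$\frac{n(\mathcal A)}{Q}<\frac{|\mathcal A|}{K}+\frac1t.$$
Apply this to $S$ and to its complement. It shows that $\delta=s/Q-x/K$ satisfies $|\delta|<1/t$. Because $x-t$ is an integer,
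$$\frac{u}{Qx}-\frac{u}{Qt}+\frac{(1-p)(x-t)}{t^2}=\frac{x-t}{xt}\Big(\frac{x-t}{t}+\delta\Big)\ge0.$$
We have $\mathbb Ex=t$ and $\mathbb Eu=Q(1-p)$. So Lemma 1 gives $L\ge(1-p)/t$, a contradiction.

For the execution time, take any design and put $t=\lceil Kp\rceil$. Then $L\ge1/t-1/K$, $p\ge(t-1)/K$ and $q\ge q_0$. Its time is therefore at least $\widehat T-c_{\rm m}/K$.

The upper bounds follow from Section IV-C. If $Q\ge K(K-2)$, then either $K\mid Q$ or $q_0\ge K-1$, so every corner point is attained. ∎

## VI. Conclusion and Future Directions

For $K\ge Q$, we have solved the resource allocation problem with no restriction on the Reduce assignment or on the costs. Weak symmetry can fail to be optimal, and Theorem 1 gives the exact gain over one function per solver.

For $K<Q$, the exact execution time remains open. Theorem 3 determines the corner loads when $K\mid Q$ or $t\le\lceil Q/K\rceil$, and otherwise gives only bounds. The case $K<Q<2K$ is a natural next step, since it forces some solvers to hold two functions even at high redundancy.

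## Appendix A: Proof of Lemma 2

Give the nodes of $\mathcal A$ independent exponential clocks with rates $w_k$. Remove them by (8) in the order in which the clocks ring. A file with $k\notin S$ contributes $n_k$ values at the removal of $k$ exactly when $k$ precedes all of $S\cap\mathcal A$. This has probability $w_k/(w_k+w(S\cap\mathcal A))$, which proves (9).

For (10), define a matrix indexed by $\mathcal A$ by $B_{ki}=\Pr(i\in S\mid k\notin S)$. Let $\Sigma$ be the covariance matrix of $(I_k)_{k\in\mathcal A}$. Since all $I_k$ have mean $p$,
$$B=p\,\mathbf 1\mathbf 1^{\mathsf T}-\frac{\Sigma}{1-p}.$$
Thus $B$ is symmetric and its largest eigenvalue is at most $p|\mathcal A|$. Its entries are nonnegative, so this eigenvalue is its spectral radius.

For $\rho>p|\mathcal A|$, the vector $w=\sum_{j\ge0}(B/\rho)^j\mathbf 1$ is positive and satisfies $Bw\le\rho w$. Use it in (9), and apply Jensen's inequality conditionally on $k\notin S$:
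$$QL\ge\sum_{k\in\mathcal A}\frac{n_k(1-p)\,w_k}{w_k+(Bw)_k}\ge\frac{n(\mathcal A)(1-p)}{1+\rho}.$$
Let $\rho$ decrease to $p|\mathcal A|$. ∎

## Appendix B: Proof of Lemma 3

Call a value *relevant* if some node $i\ne k$ needs it and does not compute it. If its file is mapped on $S$, its *group* is $(S\cup\{i\})\setminus\{k\}$. Its *level* $g_v$ is the size of this group. Each file has $u'$ relevant values, all of level $g=x+1-I_k$.

List all irrelevant values first, and then the relevant values in order of decreasing level. For each node $i$ and relevant value $v$, define
$$\eta_i(v)=I(X_i;v\mid\text{values listed before }v)\ge0.$$
This is zero unless node $i$ computes $v$. The chain rule gives $\sum_v\eta_i(v)\le H(X_i)$.

The values are independent, so conditioning on further values other than $v$ cannot decrease $I(X_i;v\mid\cdot)$. Hence every set $\mathcal N$ of relevant values satisfies
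$$H(X_i\mid\text{values outside }\mathcal N)\ge\sum_{v\in\mathcal N}\eta_i(v). \tag{15}$$
Equality holds for $\mathcal N_\ell=\{v:g_v\le\ell\}$, which is a final segment of the list.

Condition on all values outside $\mathcal N_\ell$. Remove the nodes other than $k$ by (8), in uniformly random order. When node $i$ is reached, a value in $\mathcal N_\ell$ whose group contains $i$ is still unknown exactly when $i$ comes first in that group. This has probability $1/g_v$.

Bound each term $H(X_i|U)$ in (8) by (15), and average over the order:
$$\sum_{v\in\mathcal N_\ell}\sum_i\eta_i(v)\ \ge\ H(X\mid\text{values outside }\mathcal N_\ell)\ \ge\ \sum_{v\in\mathcal N_\ell}\frac1{g_v}\Big(\frac1N+\sum_{i\ne k}\eta_i(v)\Big).$$

The function $\mu(\ell)=\min\{c,\ell/(\ell-1)\}$ is positive and nonincreasing. So it is a nonnegative combination of indicators of initial ranges of levels. Taking the same combination of the inequalities above gives
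$$\sum_v\mu(g_v)\Big[\eta_k(v)+\Big(1-\frac1{g_v}\Big)\sum_{i\ne k}\eta_i(v)\Big]\ge\frac1N\sum_v\frac{\mu(g_v)}{g_v}.$$
Since $\mu(\ell)\le c$ and $\mu(\ell)(1-1/\ell)\le1$, the left side is at most $cH(X_k)+\sum_{i\ne k}H(X_i)$. The right side is the expectation in the lemma. ∎

## Appendix C: Proof of Lemma 4

Let $\mathcal P$ be the set of solvers, merge the helpers into node $0$, and put $\mathcal V=\mathcal P\cup\{0\}$. Let $h=I_0$ and $j=x-h$.

**Separating the files mapped once.** Put $a_k=\Pr(S=\{k\})$. For $k\in\mathcal C$, define
$$F^\circ(\mathcal C)=F(\mathcal C)-\sum_{i\in\mathcal C}a_i\,n(\mathcal C\setminus\{i\}),\qquad \zeta_k=H(X_k|U_{\mathcal C})-a_k\,n(\mathcal C\setminus\{k\}).$$
Consider the values computed only at $k$ and needed in $\mathcal C\setminus\{k\}$. Given all other values, they must be decodable from $X_k$ alone. Hence $\zeta_k\ge0$.

Subadditivity gives $\sum_{k\in\mathcal C}\zeta_k\ge F^\circ(\mathcal C)$. Inequality (8) gives
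$$F^\circ(\mathcal C)\ge\zeta_k+n_k\Pr(S\subseteq\mathcal C\setminus\{k\},\,x\ge2)+F^\circ(\mathcal C\setminus\{k\}).$$
For any weights $\theta_k\ge1$, it follows that
$$\Big(\sum_{k\in\mathcal C}\theta_k-1\Big)F^\circ(\mathcal C)\ge\sum_{k\in\mathcal C}\theta_k\Big[n_k\Pr(S\subseteq\mathcal C\setminus\{k\},\,x\ge2)+F^\circ(\mathcal C\setminus\{k\})\Big]. \tag{16}$$

Take $\theta_0=1$ and $\theta_k=n_k$ for solvers. Apply (16) to $\mathcal V$, and then to the resulting term $F^\circ(\mathcal P)$. Bound all other terms $F^\circ$ by Lemma 1. Since $\frac1Q+\frac1{Q(Q-1)}=\frac1{Q-1}$, this gives
$$F^\circ(\mathcal V)\ge\mathbb E\Big[\frac{\mathbb 1\{x\ge2\}}{Q-1+h}\sum_{k\in\mathcal P\setminus S}n_k\Big(n_k+\frac{u-n_k}{x}\Big)\Big].$$

Write $e(\mathcal A)=\sum_{\{i,k\}\subseteq\mathcal A}n_in_k$, the sum being over pairs of distinct nodes, and let $\bar S=\mathcal V\setminus S$. Using $\sum_{k\in\bar S}n_k^2=u^2-2e(\bar S)$, we obtain
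$$QL\ge Q(1-p)-\mathbb E\gamma,\qquad \gamma=\mathbb 1\{x\ge2\}\,\frac{u(s-1+h)+\frac{2(x-1)}{x}\,e(\bar S)}{Q-1+h}. \tag{17}$$

**Bounding the saving $\gamma$.** Put $e=e(\mathcal V)$, and
$$\gamma_1=\frac eQ,\qquad\gamma_0=\frac{e-Q+1}{Q-1}.$$
Since $e\le\binom Q2$, we have $\gamma_1-\gamma_0=1-\frac{e}{Q(Q-1)}>0$. We claim that
$$\gamma\le(j-1)\gamma_0+h\gamma_1. \tag{18}$$
This is clear for $x=1$. The identity $e=e(S)+us+e(\bar S)$ gives equality for $j=h=1$.

For $j\ge2$ we have $e(S)\ge s-1$, and therefore
$$(Q-1)\gamma_0\ge u(s-1)+e(\bar S)\ge0.$$
If $h=0$, then (18) follows from $2(j-1)/j\le j-1$. If $h=1$, then
$$\gamma\le\frac{us+2e(\bar S)}{Q}\le\gamma_1+\gamma_0,$$
which again gives (18).

We have $\mathbb Ej=(Q-d)p$ and $\mathbb Eh\le(K-Q+d)p$. So (18) yields
$$\mathbb E\gamma\le\gamma_1(Kp-1)-(\gamma_1-\gamma_0)\big((Q-d)p-1\big).$$
We also have $\gamma\le(x-1)\gamma_1$: for $j\ge1$ this follows from (18), and for $j=0$ both sides vanish. Thus $\mathbb E\gamma\le\gamma_1(Kp-1)$. Substituting the better of the two bounds in (17),
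$$QL\ge Q(1-p)-\frac eQ(Kp-1)+\Big(1-\frac{e}{Q(Q-1)}\Big)\varepsilon_d.$$
The right side is nonincreasing in $e$, and
$$e=\binom Q2-\sum_{k\in\mathcal P}\binom{n_k}{2}\le\binom Q2-\sum_{k\in\mathcal P}(n_k-1)=\binom Q2-d.$$
Substituting this value gives $\Lambda_d(p)$. ∎

## References

[1] Q. Yu, S. Li, M. A. Maddah-Ali, and A. S. Avestimehr, "How to optimally allocate resources for coded distributed computing?" arXiv:1702.07297.

[2] S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, "A fundamental tradeoff between computation and communication in distributed computing," arXiv:1604.07086.

[3] S.-J. Cao, L. Yi, H. Chen, and Y. Wu, "Optimal coding scheme and resource allocation for distributed computation with limited resources," arXiv:2102.01443.

[4] H. Chen and Y. Wu, "Coded computing for master-aided distributed computing systems," arXiv:2010.10718.

[5] N. Woolsey, R.-R. Chen, and M. Ji, "Coded distributed computing with heterogeneous function assignments," arXiv:1902.10738.

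[6] F. Xu and M. Tao, "Heterogeneous coded distributed computing: Joint design of file allocation and function assignment," arXiv:1908.06715.

[7] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," arXiv:1209.5807.

[8] M. Ji, G. Caire, and A. F. Molisch, "Fundamental limits of caching in wireless D2D networks," *IEEE Trans. Inf. Theory*, 2016.

[9] E. Parrinello, A. Bazco-Nogueras, and P. Elia, "Fundamental limits of topology-aware shared-cache networks," *IEEE Trans. Inf. Theory*, 2024.

[10] A. M. Ibrahim, A. A. Zewail, and A. Yener, "Device-to-device coded caching with distinct cache sizes," arXiv:1903.08142.

[11] P. Krishnan, L. Natarajan, and V. Lalitha, "An umbrella converse for data exchange: Applied to caching, computing, and shuffling," arXiv:2010.10459.

[12] K. Wan, D. Tuninetti, and P. Piantanida, "An index coding approach to caching with uncoded cache placement," arXiv:2001.04810.

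[13] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," arXiv:1609.07817.

[14] F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A*, 1986.
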